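\documentclass[11pt]{article}
\usepackage{a4wide,amsmath,amssymb}

\begin{document}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\la}{\label}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}_0}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\vf}{\mathbf{f}}
\newcommand{\vg}{\mathbf{g}}
\newcommand{\vp}{\mathbf{p}}
\newcommand{\va}{\mathbf{a}}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\gap}{\par\vspace{3mm}}

\title{On discrete orthogonal polynomials\\ with rational recurrence coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider infinite systems of polynomials which are orthogonal on a linear
or a quadratic lattice with respect to a positive weight of at least
stretched exponential decay. We determine all systems whose recurrence
coefficients are rational functions of the degree, without assuming any
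difference equation. On a linear lattice we find the Charlier and Meixner
polynomials and Dur\'an's modifications of them, so that a rational
recurrence forces a difference equation of finite order. On a quadratic
lattice we find exactly the six elliptic families of Stieltjes and Carlitz.
\end{abstract}

\section{Introduction}

In \cite{BK} H. Bavinck and R. Koekoek took up a problem of R.A. Askey. They
added a mass at $x=0$ to the Charlier weight $a^x/x!$ and looked for a
difference operator having the new orthogonal polynomials as eigenfunctions.
Their operator has infinite order for every $a>0$. The Meixner weight behaves
in the same way \cite{BH}.

In \cite{D1} A.J. Dur\'an discovered that operators of finite order do occur
if a classical weight is multiplied by suitable polynomials. His conjectures
for the Charlier and Meixner weights were proved in \cite{DI}, and further
examples were given in \cite{D2}.

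An equation of finite order forces the coefficients of the recurrence relation
\be\la{rec}xP_n(x)=P_{n+1}(x)+b_nP_n(x)+c_nP_{n-1}(x)\ee
to be rational functions of $n$. For differential operators this is the first
step in the recent solution of the Bochner--Krall problem by K. Castillo and
B. Shapiro \cite{CS}. But rational coefficients also occur far from the Askey
scheme. In \cite{Car} L. Carlitz used continued fractions of T.J. Stieltjes to
obtain polynomials on a quadratic lattice whose weights are Fourier
coefficients of Jacobi's elliptic functions.

This leads to a more basic question than that of the order of an equation.
Which discrete orthogonal polynomials have both an explicit support and a
rational recurrence? In other words, which Jacobi matrices with rational
$b_n$ and $c_n$ have their spectrum on a lattice? A similar question for
Schr\"odinger operators was raised by O.A. Chalykh and A.P. Veselov \cite{CV}.

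In this paper we answer the question for linear and for quadratic lattices.
Nothing is assumed about the degrees or the poles of the coefficients, and the
weight is only subject to a decay condition. We show that the families
mentioned above are the only ones. These families are known. What is new, as
far as we know, is that there are no others.

We let the degree $n$ become a complex variable, as in G.D. Birkhoff's theory
\cite{Bir}, and form a determinant of Hill's type. An asymptotic formula with
exponentially small error shows that the lattice makes this determinant a
product of sines. The poles of the coefficients then cancel, which is
reminiscent of the trivial monodromy condition in \cite{DG}, and the weight
can be read off.

\section{Definitions and notations}

Let $\mu$ be a positive measure on the real line with infinite support and
finite moments. Its monic orthogonal polynomials satisfy (\ref{rec}). We call
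$\mu$ {\em rational} if there are rational functions $b$ and $c$ such that
$b_n=b(n)$ and $c_n=c(n)$ for all large $n$. Two measures are
{\em equivalent} if they differ by a constant factor and an increasing affine
change of variable.

Let $d\in\{1,2\}$ and $\N=\{0,1,2,\ldots\}$. We call $\mu$ a {\em lattice
measure of degree $d$} if all but finitely many points of its support lie in
$\Lambda(\N)$, where $\Lambda$ is a real polynomial of degree $d$ with positive
leading coefficient, and if
\be\la{tail}\int\exp(|x|^{\rho})\,d\mu(x)<\infty\quad
\mbox{for some }\rho>\frac1{d+1}.\ee
The support may be a thin subset of the lattice.

For finite sets $A,B\subset\N$ we define the following weights on
$\N\setminus A$:
\begin{align}
&\frac{a^x}{x!}\prod_{f\in A}(x-f), && a>0,\la{wa}\\
&\frac{a^x\,\Gamma(x+\beta)}{x!}\prod_{f\in A}(x-f)\prod_{f\in B}(x+\beta+f),
&& 0<a<1,\ \beta\in\mathbb{R}\setminus\Z,\la{wb}\\
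&a^x\prod_{f\in B}(x-f), && 0<a<1,\ B\subset A.\la{wc}
\end{align}
We only admit parameters for which the weight has constant sign. In (\ref{wa})
and (\ref{wb}) one can arrange that $0\notin A\cup B$ by shifting $x$ and
$\beta$. The Meixner weights with integer parameter belong to (\ref{wc}).

For $0<q<1$ the six Stieltjes--Carlitz measures are
\be\la{SC}\sum_{s\in\alpha+\Z}\frac{s^j}{q^{-s}+(-1)^jq^s}\,\delta_{s^2},\ee
with $(\alpha,j)$ taken from the following table. For $j=3$ the term $s=0$
is zero.
$$\begin{array}{c|cccccc}
(\alpha,j)&(\frac12,0)&(\frac12,1)&(\frac12,2)&(0,0)&(0,2)&(0,3)\\[1mm]\hline
(e_0,e_1,e_2)&(0,1,0)&(1,0,0)&(1,0,1)&(0,0,1)&(1,1,0)&(1,1,1)
\end{array}$$
Let $k$ be the elliptic modulus with nome $q$. After the support is multiplied
by $\pi^2/K(k)^2$ the recurrence coefficients are
\be\la{SCrec}b_n=(l+e_1)^2+k^2(l+e_2)^2,\quad
c_n=k^2l(l-1)(l+e_1+e_2-1)(l+e_1+e_2-2),\ee
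where $l=2n+e_0$. See \cite{Car}, \cite[Ch.~VI, \S9]{Chi} and the list in
\cite[\S2.2]{SS}.

Below, $C$ denotes a nonzero constant and $K$ and $\delta$ denote positive
constants. They may change from line to line. For standard facts about entire
functions we refer to \cite{Boas}.

\section{The classification}

{\bf Theorem 1.} {\em A lattice measure of degree $1$ is rational if and only
if it is equivalent to one of the weights (\ref{wa}), (\ref{wb}) and
(\ref{wc}).}
\gap
{\bf Theorem 2.} {\em A lattice measure of degree $2$ is rational if and only
if it is equivalent to one of the six measures (\ref{SC}).}
\gap
So on a linear lattice $b$ and $c$ may have poles, whereas on a quadratic
lattice they are always polynomials. Theorem 1 has the following consequence
for Askey's problem.
\gap
{\bf Corollary.} {\em Let $\mu$ be a measure on $\N$ with infinite support
which satisfies (\ref{tail}) with $d=1$. Then $\mu$ is rational if and only if
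its orthogonal polynomials satisfy an equation
\be\la{DE}\sum_{i=-r}^{r}h_i(x)P_n(x+i)=\lambda_nP_n(x),\quad n=0,1,2,\ldots,\ee
with polynomials $h_i$ independent of $n$ and with $\lambda_n$ not constant.
Changing the Charlier weight at finitely many points always destroys both
properties.}
\gap
Sections 4, 5 and 6 contain the analysis common to both theorems. There $\mu$
is a rational lattice measure of degree $d$ with support $x_0<x_1<\cdots$.
The proofs are completed in sections 7 and 8.

\section{The recurrence relation for complex degree}

{\bf Lemma 1.} {\em The Jacobi matrix $J$ of $\mu$ is essentially
self-adjoint, and}
\be\la{lead}b(t)=b_*t^d+b't^{d-1}+\cdots,\quad
c(t)=c_*t^{2d}+c't^{2d-1}+\cdots,\quad b_*>2\sqrt{c_*}\ge0.\ee

{\bf Proof.} We may assume that $\mu$ is a probability measure on
$(0,\infty)$. Then $b_n>0$ and $c_n\le b_{n-1}b_n$. For $j\ge2n$ the $j$th
moment $(J^j)_{00}$ is at least $c_1\cdots c_nb_n^{j-2n}$, and by (\ref{tail})
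it is at most $(Kj)^{j/\rho}$. Taking for $j$ a large fixed multiple of $n$ we
find $\deg b\le1/\rho$, so $\deg b\le d$. Hence the $j$th moment is at most
$(Kj)^{2j}$, and $\sqrt x$ has an exponential moment. The polynomials are
therefore dense in $L^2((1+x^2)\mu)$, which is the first assertion. The
min--max principle gives $x_k=O(k^{\deg b})$, and the lattice gives
$x_k\ge\delta k^d$. So $\deg b=d$.

Suppose that $b_*\le2\sqrt{c_*}$, and put $a_n=\sqrt{c_n}$. At the vector
$((-1)^nv_n)$ the quadratic form of $J$ equals
$$\sum a_{n+1}(v_{n+1}-v_n)^2+\sum(b_n-a_n-a_{n+1})v_n^2,$$
and $b_n-a_n-a_{n+1}\le Kn^{d-1}$. The interval $[n,2n)$ carries at least
$\delta n/l$ separated tent functions of width $l$, each with Rayleigh quotient
$O(n^dl^{-2}+n^{d-1})$. For $d=1$ take $l\approx\sqrt n$. This gives infinitely
many eigenvalues below a constant. For $d=2$ take $l\approx n/\sqrt X$ and let
$n$ run through the powers of $2$ in $[10\sqrt X,X]$. This gives
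$\delta\sqrt X\log X$ eigenvalues below $KX$. Both conclusions contradict
$x_k\ge\delta k^d$. This proves lemma 1.
\gap
In the rest of this section and in section 5 we only use that $b$ and
$c\not\equiv0$ are real rational functions satisfying (\ref{lead}). Fix $L>2$
such that they have no zeros or poles with $|t|\ge L-2$. Put
$$p(\phi)=b_*+2\sqrt{c_*}\cos\phi,\quad
\kappa=\frac1{2\pi}\int_0^{2\pi}\frac{d\phi}{p(\phi)},\quad
U(y)=\frac1{2\pi}\int_0^{2\pi}\log\frac{1-y/p(\phi)}{1-\kappa y}\,d\phi,$$
and let $I\subset(0,\infty)$ be the range of $p$. The function $U$ is
holomorphic on the Riemann sphere outside $I$, and $U(y)=O(y^2)$ at $0$.

We write $r=|t|+|x|^{1/d}$ and $\jx=1+|x|^{1/d}$. A pair $(t,x)$ with
$\re t\ge L-1$ is called {\em $\varepsilon$-regular} if
$|x-yt^d|\ge\varepsilon r^d$ for all $y\in I$. For such pairs the roots of
$$\zeta^2-(b_*t^d-x)\zeta+c_*t^{2d}=0$$
have different moduli, and the ratio of these moduli stays away from $1$. Let
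$\zeta(t,x)$ be the larger root and $\zeta_0=\zeta(1,0)$. By Jensen's formula
$\zeta(t,x)=\zeta_0(t^d-\kappa x)\exp U(x/t^d)$. We define
$$m_0(t,x)=\zeta(t+\tau,x),\qquad
m_{N+1}(t,x)=b(t)-x-\frac{c(t+1)}{m_N(t+1,x)},$$
where $\tau$ is given by $d\tau(\zeta_0-c_*/\zeta_0)=b'-(c'+dc_*)/\zeta_0$.
\gap
{\bf Lemma 2.} {\em Let $(t+j,x)$ be $\varepsilon$-regular for $0\le j\le N$
and let $r$ be large. Then $m_N=m_0(1+O(\jx r^{-2}))$ at $(t,x)$, uniformly in
$N$. If moreover $(t+j,x)$ is $\varepsilon'$-regular for all $j>N$, then
$m=\lim_{j\to\infty}m_j$ exists and
$$m=m_N\left(1+O(\theta^N\jx r^{-2})\right).$$
Here $\theta<1$ depends on $\varepsilon$ but not on $\varepsilon'$. In the
second assertion the implied constant and the lower bound for $r$ may depend
on both.}
\gap
{\bf Proof.} Expand $m_1-m_0$ in homogeneous terms, with weight $1$ for $t$ and
weight $d$ for $x$. The term of weight $d$ vanishes. By the choice of $\tau$
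the term of weight $d-1$ vanishes at $x=0$. So $m_1-m_0=O(\jx r^{d-2})$, and
the same bound holds at $t+j$ because $d\le2$. Further
$$m_{j+1}(t)-m_j(t)=\frac{c(t+1)}{m_j(t+1)m_{j-1}(t+1)}
\left(m_j(t+1)-m_{j-1}(t+1)\right).$$
As long as $m_j/m_0=1+O(1/r)$, the fraction differs by $O(1/r)$ from the ratio
of the smaller root to the larger one. So by induction the differences
decrease geometrically. The last $N$ steps have a ratio which depends on
$\varepsilon$ only. This proves lemma 2.
\gap
Let $\sigma_1,\ldots,\sigma_d$ be the roots of $(\sigma+\tau)^d=\kappa x$. By
lemma 2 we can write
\be\la{u}m_N=\zeta_0\prod_i(t-\sigma_i)\,e^{u_N},\qquad
u_N(t,x)=U(x/t^d)+O(\jx r^{-2})=O(\jx^2r^{-2}),\ee
and in the same way $m$ defines a function $u$. Whenever lemma 2 applies to
$m(t,x)$, in particular for $|t|\ge K\jx$, we put
\be\la{F}F(t,x)=\frac{\zeta_0^{-t}\,e^{S(t,x)}}{\prod_i\Gamma(t-\sigma_i)},
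\qquad S(t,x)=\sum_{j=0}^{\infty}u(t+j,x).\ee
Then $F(t)=m(t)F(t+1)$, and so
$$F(t)=(b(t)-x)F(t+1)-c(t+1)F(t+2).$$
This relation extends $F$ to a function which is meromorphic in $t$ and entire
in $x$. For $\re t\ge L-1$ it is holomorphic, and $F(t)$ and $F(t+1)$ have no
common zero. Apply the relation about $K\jx$ times. Each step multiplies
$|F(t)|+\jx^d|F(t+1)|$ by $O(\jx^d)$, so Stirling's formula gives
\be\la{bound}|F(t,x)|\le e^{K\jx}\jx^{\re(\sigma_1+\cdots+\sigma_d)}\ee
for bounded $t$ with $\re t\ge L-1$. For $|t|=O(\jx)$ the same argument gives
the bound $\exp O(\jx\log(2\jx))$.

Let $F^*$ be the function obtained in this way from the coefficients
$(-1)^db(-t)$ and $c(1-t)$. For these $\tau$ changes sign. The function
$G(t,x)=e^{\pi i(2-d)t}F^*(-t,(-1)^dx)$ satisfies
$$G(t)=(b(t)-x)G(t-1)-c(t)G(t-2).$$
Let $\Gamma_c(t)$ be a real solution of $\Gamma_c(t)=c(t)\Gamma_c(t-1)$ formed
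from an exponential and gamma functions, with no zeros or poles for
$\re t\ge L-1$. We only need it when $c(t)>0$ for large $t$. The vectors
$$\vf(t,x)=\begin{pmatrix}\Gamma_c(t)F(t+1,x)\\ \Gamma_c(t-1)F(t,x)\end{pmatrix},
\qquad \vg(t,x)=\begin{pmatrix}G(t-1,x)\\ G(t-2,x)\end{pmatrix}$$
both solve
$$\mathbf{v}(t+1)=T(t,x)\mathbf{v}(t),\qquad
T(t,x)=\begin{pmatrix}b(t)-x&-c(t)\\1&0\end{pmatrix}.$$
They are holomorphic and nonzero for $\re t\ge L$ and for $\re t\le-L$
respectively. As entire functions of $x$ they have order at most $1/d$. The
determinant
$$D(t,x)=\det(\vg(t,x),\vf(t,x))/\Gamma_c(t-1)=G(t-1)F(t)-c(t)G(t-2)F(t+1)$$
has period $1$ in $t$. By (\ref{F}) and the reflection formula for the gamma
function
\be\la{Dinf}D(t,x)\sim Ce^{\pi i(2-d)t}\prod_i\sin\pi(t-\sigma_i),\qquad
\im t\to\pm\infty,\ee
with $C$ independent of $x$.
\gap
{\bf Lemma 3.} {\em Let $\ell(x)\not\equiv0$ be a row vector of two polynomials
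and let $\re t\ge L$. As $x\to\infty$ in a closed sector which does not contain
the positive axis, we have $F(t,x)\ne0$ and $\ell(x)\vf(t,x)\sim Cx^jF(t,x)$
for some integer $j$. The same holds for $\vg$ and $G$ if $\re t\le-L$ and the
sector does not contain the half-line $(-1)^d(0,\infty)$.}
\gap
{\bf Proof.} Lemma 2 and (\ref{F}) apply in the sector, and $m(t+j,x)\sim-x$
for each $j$. So $F(t+1)/F(t)=1/m(t,x)$ has an asymptotic series in $1/x$,
which is that of the continued fraction with coefficients $b(t+j)$ and
$c(t+j+1)$. This fraction does not terminate, so the series is not that of a
rational function. This proves lemma 3.

\section{An asymptotic formula}

We now study $F$ near the positive axis. Put
$\Omega_R=\{z:R/4<|z|<4R,\ |\arg z|<\pi/8\}$.
\gap
{\bf Proposition 1.} {\em For every large $R$ there is a holomorphic function
$\nu(z)=\kappa_0z+O(1)$ on $\Omega_R$, where $\kappa_0>0$ is constant, with the
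following property. Given $H>0$ there is $\delta>0$ such that
\be\la{BS}F(t,z^d)=Y(t,z)\left[1-e^{2\pi i(\nu(z)-t)}+O(e^{-\delta R})\right]\ee
for $L\le\re t\le L+H$, $R/2\le\re z\le2R$ and $|\im t|,|\im z|\le H$. The
function $Y$ is holomorphic and nonzero, and $Y(t,z)/Y(t+1,z)\sim-z^d$. If
$d=2$, then $R^{-K}\le|Y|\le R^K$. If $d=1$, then $|Y(t,z)G(t',z)|\le R^K$ for
bounded $t'$ with $\re t'\le-L$.}
\gap
{\bf Proof.} Put $x=z^d$, $\sigma=\sigma_1=\kappa^{1/d}z-\tau$ and
$N=\lfloor\varepsilon R\rfloor$. For a small fixed $\varepsilon$ all pairs
$(v,x)$ with $z\in\Omega_R$ and $L-1\le\re v\le2\varepsilon R$ are
$\varepsilon$-regular. The kernel $k(v)=1/(1-e^{-2\pi iv})$ has residue
$1/(2\pi i)$ at each integer. We define
$$V(t,z)=\int u_N(v,x)k(v-t)\,dv,\qquad Q(z)=\int u_N(v,x)\,dv,$$
where both integrals are taken downwards along the line $\re v=\re t-\frac12$,
and
$$\nu=\sigma-\frac{Q}{2\pi i},\qquad
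Y=\frac{\zeta_0^{-t}\,\Gamma(1+\sigma-t)\,e^{V+\pi i(t-\sigma)}}
{2\pi i\prod_{i>1}\Gamma(t-\sigma_i)}.$$
The residue theorem gives $V(t)-V(t+1)=u_N(t)$, so $Y(t)=m_N(t)Y(t+1)$.

By (\ref{u}) we have
$$Q=\int_{i\infty}^{-i\infty}U(x/v^d)\,dv+O(1),\qquad
V=\int_0^{-i\infty}U(x/v^d)\,dv+O(1).$$
Let $\kappa_0$ be the mean value of $p^{-1/d}$. If $d=2$, the first integral
equals $-2\pi iz(\kappa_0-\sqrt{\kappa})$ and the second is half of it. If
$d=1$, we move the paths to the left. Then the first integral is $0$ and the
second is $-\int_0^{\infty}U(-x/v)\,dv$. Up to $O(1)$ the latter cancels the
sum $S$ in the formula (\ref{F}) for $F^*(-t',-x)$. With Stirling's formula
this proves all assertions about $\nu$ and $Y$. Together with (\ref{bound}) it
also shows that $W=F/Y$ is $O(e^{KR})$ in $\Omega_R$.

It remains to prove (\ref{BS}) at a point $t_1$. Let $t$ range over the
rectangle $|\re(t-t_1)|\le\frac12$, $|\im t|\le H+1$, and put
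$w=e^{-2\pi it}$. Fix a small $\vartheta>0$. On the rays $\arg z=\pm\vartheta$
formula (\ref{F}) is valid and gives
$$W=(1-we^{2\pi i\sigma})e^{S-V}.$$

First let $\arg z=\vartheta$. Bend the path for $V$ so that it comes down
vertically to the point $v_0=\re t_1+i(H+2)$ and then passes between $t-1$ and
$t$. The sum $S$ is the integral of $u(v)k(v-t)$ over a similar path, in which
the vertical half-line above $v_0$ is replaced by the half-line from $v_0$ with
argument $\vartheta/2$. Indeed, to the right of this path all pairs $(v,x)$ are
$\varepsilon'$-regular for some $\varepsilon'=\varepsilon'(\vartheta)$. By
lemma 2 the common part of the two paths contributes $O(\theta^N)$ to $S-V$,
with $\theta$ independent of $\vartheta$. On the two half-lines we have
$k(v-t)=w/(w-e^{-2\pi iv})$. So they contribute a bounded holomorphic function
in the disc $|w|\le e^{2\pi(H+1)}$ which vanishes at $w=0$. Hence
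$$W=W_+(w)+O(\theta^N),\qquad W_+(0)=1,$$
with $W_+$ bounded and holomorphic in this disc. For $\arg z=-\vartheta$ we
argue in the same way with the kernel $k-1$, which replaces $V$ by $V-Q$. We
obtain
$$W=-we^{2\pi i\nu}\left[W_-(1/w)+O(\theta^N)\right],\qquad W_-(0)=1,$$
with $W_-$ of the same kind. On both rays $|e^{2\pi i\nu}|=O(e^{K\vartheta R})$,
with $K$ independent of $\vartheta$.

Now $W(t_1)$ is the integral of $W(t)k(t-t_1)$ around the rectangle. Let $I_1$,
$I_2$ and $I_3$ be the contributions of the lower side, the upper side and the
two vertical sides. They are holomorphic in $z$. Expanding the kernel in a
geometric series we find
\begin{align*}
I_1-1&=O(\theta^N) && \mbox{for }\arg z=\vartheta,\\
I_2+e^{2\pi i(\nu-t_1)}&=O(\theta^Ne^{K\vartheta R}) && \mbox{for }\arg z=-\vartheta.
\end{align*}
Since $W_+$ is periodic in $t$, we also have $I_3=O(\theta^N)$ for
$\arg z=\vartheta$.

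Consider these three functions in the region $R/3\le|z|\le3R$,
$|\arg z|\le\vartheta$. Each is $O(\theta^Ne^{K\vartheta R})$ on one straight
side, $O(e^{K\vartheta R})$ on the other one and $O(e^{KR})$ on the arcs. Seen
from the points $z$ in the proposition, for large $R$ each straight side has
harmonic measure at least $1/3$, and that of the arcs tends to $0$ with
$\vartheta$. So for small $\vartheta$ the two-constants theorem shows that all
three functions are $O(e^{-\delta R})$. This proves proposition 1.

\section{The determinant}

We return to the measure $\mu$. Take a large integer $n_*$, put $t_*=n_*$ and
$$\vp(x)=(-1)^{n_*}\begin{pmatrix}P_{n_*}(x)\\-P_{n_*-1}(x)\end{pmatrix},\qquad
E(x)=\det(\vp(x),\vf(t_*,x)).$$
Since $\sqrt{c(n)}/m(n,x)\to\sqrt{c_*}/\zeta_0<1$, the vector $\vf$ gives the
square summable solution of the equation $Jy=xy$ at infinity. Hence the
Stieltjes transform of $\mu$ is $E_1/E$, where $E_1$ is formed in the same way
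from the numerator polynomials. The Casorati determinant of the numerator and
denominator polynomials is a nonzero constant. So the zeros of $E$ are the
points $x_k$, they are simple, and
\be\la{mass}\mu(\{x_k\})=C\frac{\psi_k}{E'(x_k)},\qquad\mbox{where }\
\vf(t_*,x_k)=\psi_k\vp(x_k).\ee

By (\ref{BS}) the function $E(z^d)$ is a nonzero factor times
$1-e^{2\pi i(\nu(z)-t_*)}+O(e^{-\delta R})$. Rouch\'e's theorem now gives an
integer $j_R$ such that
\be\la{quant}\nu(x_k^{1/d})=t_*+k+j_R+O(e^{-\delta R})\quad\mbox{for }\
2R/3\le x_k^{1/d}\le3R/2.\ee
Write $x_k=\Lambda(n_k)$ with $n_k\in\N$. By (\ref{quant}), $n_k$ is
exponentially close to a function of $k$ which is holomorphic and $O(R)$ in a
disc of radius $\delta R$. So the second differences of the integers $n_k$ are
$O(1/R)$, and they vanish for large $k$. Thus $x_k$ is eventually a polynomial
of degree $d$ in $k$.

We pass to an equivalent measure whose support differs by a finite set from
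$\{(k+\alpha)^d:k\in\N\}$, where $0\le\alpha<1$, and $\alpha=0$ if $d=1$. We
also translate the variable $t$ so that $b_n=b(n+\alpha)$, $c_n=c(n+\alpha)$
and $t_*=n_*+\alpha$. From now on all functions refer to these new
coefficients.

The function $\nu(z)-z$ minus a suitable integer is $O(R)$ in $\Omega_R$. By
(\ref{quant}) it is $O(e^{-\delta R})$ at the points of $\alpha+\Z$ in
$[2R/3,3R/2]$. Interpolate it at the $l=\lfloor\varepsilon R\rfloor$ points
nearest to $R$. For $z=R+O(1)$ the Lagrange polynomial is
$O(K^le^{-\delta R})$ and Hermite's remainder is $O(R(K\varepsilon)^l)$. Both
are exponentially small if $\varepsilon$ is small. So (\ref{BS}) becomes
\be\la{BS2}F(t,z^d)=Y(t,z)\left[1-e^{2\pi i(z-t)}+O(e^{-\delta|z|})\right],
\qquad\re z\to+\infty,\ |\im z|\le H.\ee

Let $t$ lie in the strip $|\re t-t_*|\le1$ and fix an integer $n\ge t_*+L+1$.
Then $\vg(t)=M(t,x)\vg(t-n)$, where
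$$M(t,x)=T(t-1,x)\cdots T(t-n,x).$$
This matrix is rational in $t$ and polynomial in $x$. Its upper left entry has
leading term $(-x)^n$, and the other entries have lower degree. Its determinant
$c(t-1)\cdots c(t-n)$ does not depend on $x$. We denote the order of this
determinant at $t_0$ by $o(t_0)$. It is the sum of the orders of $c$ at the
points of the class $t_0+\Z$. Summing over all classes we get
\be\la{sum}\sum o(t_0)=\deg c\le2d.\ee

{\bf Proposition 2.} {\em If $d=1$, then
$D(t,x)=Ce^{\pi it+\gamma x}\sin\pi(t-x)$ for some constant $\gamma$. If $d=2$,
then $D(t,x)=C\sin\pi(t-\sqrt x)\sin\pi(t+\sqrt x)$.}
\gap
{\bf Proof.} Put $\xi=e^{2\pi it}$. Choose a monic polynomial $\Pi$ with
$\Pi(0)\ne0$ such that $\Pi(\xi)M(t,x)$ has no poles. By (\ref{Dinf}),
$$\Delta(\xi,x)=\xi^{d-1}\Pi(\xi)D(t,x)$$
is a polynomial in $\xi$ of degree $d+\deg\Pi$. Its leading coefficient is
$Ce^{\gamma x}$, with $\gamma=0$ if $d=2$. When we multiply the bounds
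(\ref{bound}) for $F$ and $G$ the powers of $\jx$ cancel. So the coefficients
of $\Delta$ are entire functions of size $O(e^{K\jx})$, and
$\Phi(s)=\Delta(e^{2\pi is},s^d)$ is entire of exponential type.

For real $s$ we compute $\Phi(s)$ from $\det(M\vg(t-n),\vf(t))$, with
$t\in s+\Z$ in the strip. Proposition 1, applied to $F$ and $F^*$, shows that
$\Phi$ has at most polynomial growth on the real axis. By (\ref{BS2}) it is
$O(e^{-\delta s})$ as $s\to+\infty$. For a nonzero function of exponential type
with polynomial growth on the real axis, $\log|\Phi(s)|/(1+s^2)$ is integrable.
Hence $\Phi\equiv0$. Therefore
$$\Delta(\xi,x)=Ce^{\gamma x}\,\Pi_1(\xi,x)\prod_{s^d=x}(\xi-e^{2\pi is}),$$
where $\Pi_1$ is monic in $\xi$ of the same degree as $\Pi$, with entire
coefficients of finite order.

Let $x\to\infty$ along a nonreal ray. On a small circle around a zero of
$\Pi(e^{2\pi it})$ we have $D(t,x)\sim(-x)^nG(t-n-1,x)F(t,x)$, and the
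right-hand side has no zeros or poles inside the circle. By Rouch\'e's theorem
the zeros of $\Pi_1$ tend to those of $\Pi$. So the coefficients of $\Pi_1-\Pi$
tend to $0$ along every nonreal ray. By the Phragm\'en--Lindel\"of principle
$\Pi_1=\Pi$. This proves proposition 2.
\gap
Since $D(s,s^d)=0$, there is a meromorphic function $\eta\not\equiv0$ with
$\vg(s,s^d)=\eta(s)\vf(s,s^d)$. By the bound following (\ref{bound}) and the
recurrence, the entries of these two vectors have order at most $1$ in $s$. So
$\eta$ has order at most $1$. For $t\in s+\Z$ in the strip and $x=s^d$ we have
\be\la{eta}M\vg(t-n)=\eta(s)\vf(t),\qquad
(\operatorname{adj}M)\,\vf(t)=\frac{\det M}{\eta(s)}\,\vg(t-n).\ee
We write $\eta(s)\sim\eta_*(s_0)(s-s_0)^{\omega(s_0)}$ as $s\to s_0$, with
$\eta_*(s_0)\ne0$.
\gap
{\bf Lemma 4.} {\em Let $d=2$ and let $s_0$ run through a class $t_0+\Z$. Then
$|\eta_*(s_0)|\ge e^{\delta|s_0|}$ as $\re s_0\to+\infty$, and
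$|\eta_*(s_0)|\le|s_0|^K$ as $\re s_0\to-\infty$.}
\gap
{\bf Proof.} Choose a small closed disc around $t_0$ which, apart from its
centre, contains no pole of $M$, no zero of $\det M$ and no point of
$\frac12\Z$. Let $t$ lie on its boundary, $s=s_0+t-t_0$ and $x=s^2$. By
proposition 1 the vectors $\vf(t,x)$, $\vg(t,x)$ and their derivatives with
respect to $x$ are $O(|s|^K)$.

If $\re s\to+\infty$, then $\vf=O(e^{-\delta|s|})$ by (\ref{BS2}). But
$|\partial_xD|\ge\delta/|s|$ by proposition 2. So $|\vg|\ge|s|^{-K}$, and
$\eta(s)$ is exponentially large. If $\re s\to-\infty$, then (\ref{BS2}) with
$z=-s$ gives $|\vf|\ge|s|^{-K}$, and so $\eta(s)=O(|s|^K)$. By (\ref{eta}),
$\eta(s)(s-s_0)^{-\omega(s_0)}$ has no zeros or poles in the translated disc.
The maximum principle for this function and its reciprocal proves lemma 4.
\gap
{\bf Lemma 5.} {\em The matrix $M$ has no poles in the strip.}
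\gap
{\bf Proof.} Suppose that $M=(t-t_0)^{-j}(M_0(x)+O(t-t_0))$ with $j>0$ and
$M_0\not\equiv0$. Since $D$ is entire, $M_0(x)\vg(t_0-n,x)$ is a multiple of
$\vf(t_0,x)$ for every $x$. By lemma 3 this vector is not identically zero, and
the direction of $\vf(t_0,x)$ is not rational in $x$. So $M_0$ does not have
rank one. Its determinant is independent of $x$, and hence it is a nonzero
constant. It follows that
$$M_0(x)\vg(t_0-n,x)=h(x)\vf(t_0,x)$$
with an entire function $h$ without zeros.

Let $d=1$. Lemma 3, applied to $\vf$ in the left half-plane and to $\vg$ in the
right half-plane, shows that both entries of $\vf(t_0,x)$ have finitely many
zeros. Their quotient is then a rational function times $e^{\gamma x}$. As it
grows like $x$ off the positive axis, it is rational. This contradicts
lemma 3.

Let $d=2$. Then $h$ has order less than $1$, so it is constant. By (\ref{eta})
we get $\eta_*(s_0)=h$ for all $s_0\in t_0+\Z$, which contradicts lemma 4. This
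proves lemma 5.
\gap
Now (\ref{eta}) shows that $\eta$ is entire and that
$0\le\omega(s_0)\le o(t_0)$ for $s_0\in t_0+\Z$. Moreover, at $t=t_0$ and
$x=s_0^d$,
\be\la{crit}\omega(s_0)>0\iff M\vg(t_0-n)=0,\qquad
\omega(s_0)<o(t_0)\iff(\operatorname{adj}M)\,\vf(t_0)=0.\ee

\section{Proof of theorem 1}

Let $d=1$ and let $\mu$ be rational. Consider a class with $o(t_0)>0$. The
polynomial matrix $M(t_0,x)$ has rank one, so
$$M(t_0,x)=\chi(x)\,\va(x)\,\ell(x).$$
Here $\chi$ is a polynomial, and the column $\va$ and the row $\ell$ are
polynomial vectors without zeros. Put $E^+=\det(\va,\vf(t_0))$ and
$E^-=\ell\,\vg(t_0-n)$. By proposition 2
\be\la{fact}\chi E^-E^+=Ce^{\gamma x}\sin\pi(t_0-x).\ee
So the zeros of $\chi$, $E^-$ and $E^+$ are simple, and they divide $t_0+\Z$
into three disjoint sets $Z^0$, $Z^-$ and $Z^+$. By lemma 3 the sets $Z^+$ and
$Z^-$ differ from $t_0+\N$ and $t_0-\N$ by finite sets. By (\ref{crit}) we have
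$\omega>0$ exactly on $Z^-\cup Z^0$, and $\omega<o(t_0)$ exactly on
$Z^+\cup Z^0$. Hence
\be\la{om}\omega=o(t_0)\mbox{ on }Z^-,\qquad\omega=0\mbox{ on }Z^+,\qquad
0<\omega<o(t_0)\mbox{ on }Z^0.\ee
In the classes with $o(t_0)=0$ the function $\eta$ has no zeros.

Now consider the class $t_*+\Z=\Z$. For large $k$ we have $D(t_*,x_k)=0$, and
$\vf(t_*,x_k)$ is parallel to $\vp(x_k)$. So $\det(\vp,M\vg(t_*-n))$ vanishes
at all large $x_k$. By lemma 3 this is only possible if both columns of
$M(t_*,x)$ are multiples of $\vp(x)$. Thus $o(t_*)>0$, and we may take
$\va=\vp$. Then $E^+=E$, and $Z^+$ is the support of $\mu$. At a point of $Z^+$
formula (\ref{eta}) gives $\psi_k=\chi E^-/\eta$. With (\ref{mass}) and
(\ref{fact}) we obtain
\be\la{weight}\mu(\{x\})=C(-1)^xe^{-\gamma x}\,
\frac{(\chi(x)E^-(x))^2}{\eta(x)},\qquad x\in Z^+.\ee

Translate $x$ by an integer so that $Z^+\cup Z^0\subset\N$, and put
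$A=\N\setminus Z^+$. We write $\doteq$ for equality up to a factor
$Ce^{\gamma x}$. By Hadamard's theorem
$$\chi E^-\doteq\frac{1}{\Gamma(x+1)}\prod_{f\in A}(x-f).$$
By (\ref{sum}) there are three cases, and in each of them (\ref{om}) determines
the zeros of $\eta$.
\begin{enumerate}
\item We have $o(t_*)=1$, and $o=0$ on all other classes. Then $\chi$ is
constant and $\eta\doteq E^-$. So (\ref{weight}) has the form (\ref{wa}).
\item We have $o(t_*)=1$, and $o=1$ on one other class. That class is real
because $c$ is real. Let $-\beta$ be the largest zero of $\eta$ in it. Then
$\eta\doteq E^-/\bigl(\Gamma(x+\beta)\prod_{f\in B}(x+\beta+f)\bigr)$ for a
finite set $B\subset\N$. So (\ref{weight}) has the form (\ref{wb}).
\item We have $o(t_*)=2$. Then $\eta\doteq\chi(E^-)^2$, and (\ref{weight}) has
the form (\ref{wc}) with $B=Z^0$.
\end{enumerate}
The conditions on $a$ hold because $\mu$ is positive and has finite moments.

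For the converse we first show that (\ref{DE}) implies rationality. This is
the difference version of an argument in \cite[Lemma 3.1]{CS}. The operator in
(\ref{DE}) maps $x^n$ to $\sum_{i\ge0}g_i(n)x^{n-i}$ with polynomials $g_i$,
and $g_0(n)=\lambda_n$ is not constant. If
$P_n=x^n+s_nx^{n-1}+s_n'x^{n-2}+\cdots$, then
$$(\lambda_n-\lambda_{n-1})s_n=g_1(n),\qquad
(\lambda_n-\lambda_{n-2})s_n'=g_2(n)+g_1(n-1)s_n.$$
So $b_n=s_n-s_{n+1}$ and $c_n=s_n'-s_{n+1}'-b_ns_n$ are rational for large $n$.

Dur\'an and de la Iglesia \cite[Conjectures A and B, proved there]{DI} showed
that the orthogonal polynomials for (\ref{wa}) and (\ref{wb}) satisfy an
equation (\ref{DE}), where $r$ depends only on $A$ and $B$. For (\ref{wc}),
compare \cite{D2}, we take a limit. This weight and all its moments are the
limits as $\varepsilon\to0$ of those of
$$\frac{a^x\,\Gamma(x+1+\varepsilon)}{x!}\,
\frac{\prod_{f\in A}(x-f)}{\prod_{f\in A\setminus B}(x-f+\varepsilon)},
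\qquad x\in\N\setminus A.$$
These weights have the form (\ref{wb}), with sets which do not depend on
$\varepsilon$. An operator of the form (\ref{DE}) is determined by its action
on the polynomials of degree at most $2r$, and it depends continuously on this
action. Normalize the operators by $\lambda_0=0$ and
$\max_{n\le2r}|\lambda_n|=1$. Then a subsequence converges and gives an
equation (\ref{DE}) for (\ref{wc}). This proves theorem 1 and the first part of
the corollary.

Finally suppose that a rational measure agrees with the Charlier weight outside
a finite set. Its masses decrease factorially. So it is a translate, by an
integer $h$, of a weight (\ref{wa}) with $0\notin A$. Comparing the masses at
large points we find $\prod_{f\in A}(x-f)=x!/(x-h)!$. Hence $h=0$ and $A$ is
empty, and the measure is the Charlier weight itself. This proves the second
part of the corollary.

\section{Proof of theorem 2}

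By (\ref{SCrec}) the measures (\ref{SC}) are rational. Conversely, let $d=2$
and let $\mu$ be rational.

We first determine $\eta$. Let $t_0\in\frac12\Z$ and $s\in t_0+\Z$. Then $s$
and $-s$ lie in the same class and give the same value of $x$. So (\ref{eta})
shows that
\be\la{node}\omega(s)\in\{0,o(t_0)\}\quad\Longrightarrow\quad
\omega(-s)=\omega(s)\ \mbox{ and }\ \eta_*(-s)=\eta_*(s).\ee
For large $|s|$ the last equality contradicts lemma 4. Hence
$0<\omega(s)<o(t_0)$ for these $s$, and so $o\ge2$ on both classes $\Z$ and
$\frac12+\Z$. By (\ref{sum}) we have $o=2$ on these two classes and $o=0$ on all
others.

Thus the zeros of $\eta$ lie in $\frac12\Z$. There we have $\omega(s)=1$ for
large $|s|$, and $\omega(-s)=\omega(s)$ for all $s$. By Hadamard's theorem
$\eta(s)$ is $e^{\gamma s}\sin2\pi s$ times an even or odd rational function.
The constant $\gamma$ is real because $\eta$ is real on the real axis, and it
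is positive by lemma 4. So $|\eta_*(s)/\eta_*(-s)|=e^{2\gamma s}$. Now
(\ref{node}) shows that $\omega(s)=1$ for all nonzero $s\in\frac12\Z$. With
$q=e^{-\gamma}$ and $\omega_0=\omega(0)$ we conclude that
\be\la{eta2}\eta(s)=Cs^{\omega_0-1}q^{-s}\sin2\pi s,\qquad
\omega_0\in\{0,1,2\},\ 0<q<1.\ee

Next we show that $\alpha\in\{0,\frac12\}$. Otherwise $o(t_*)=0$ and $M(t_*,x)$
is invertible. Then $E_2(x)=\det(\vp(x),\vg(t_*,x))$ has the form
$\ell\,\vg(t_*-n)$ with $\ell\not\equiv0$. It vanishes at all large $x_k$, since
$\vg$, $\vf$ and $\vp$ are parallel there. So $E_2/E$ has finitely many poles.
Off the positive axis lemma 3 shows that $E_2/E$ is asymptotic to
$Cx^jD(t_*,x)/E(x)^2$ for some integer $j$. By Hadamard's theorem $E$ is a
rational multiple of $1/(\Gamma(\alpha-\sqrt x)\Gamma(\alpha+\sqrt x))$. So
proposition 2 and Stirling's formula give
$$E_2(x)/E(x)\sim C(-x)^{j'+2\alpha},\qquad j'\in\Z,$$
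on every ray other than the positive axis. By the Phragm\'en--Lindel\"of
principle $E_2/E$ is rational. Hence $2\alpha\in\Z$ after all.

So $o(t_*)=2$, and $M(t_*,x)=\va(x)\ell(x)$ with polynomial vectors, where
$\va$ has no zeros. By (\ref{crit}) and (\ref{eta2}) the vector $\va(x_k)$ is
parallel to $\vf(t_*,x_k)$, and hence to $\vp(x_k)$, for all large $k$. So we
may take $\va=\vp$. Then
\be\la{Th}\vg(t_*,x)=\Theta(x)\vp(x),\qquad
\Theta(x)E(x)=C\sin^2\pi(\sqrt x-\alpha),\ee
with an entire function $\Theta$. In particular the support of $\mu$ is
contained in $\{s^2:s\in\alpha+\Z\}$.

Let $s\in\alpha+\Z$ and $s\ne0$. Then $\eta(\pm s)=0$ and $\Theta(s^2)=0$.
Differentiate the two identities
$$\vg(t_*+\varepsilon,(\pm s+\varepsilon)^2)=\eta(\pm s+\varepsilon)\,
\vf(t_*+\varepsilon,(\pm s+\varepsilon)^2)$$
at $\varepsilon=0$ and subtract the results. The derivative of $\vg$ with
respect to $t$ cancels, and we find
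$$4s\,\Theta'(s^2)\,\vp(s^2)=\left(\eta'(s)-\eta'(-s)\right)\vf(t_*,s^2).$$
By (\ref{eta2}) the factor on the right is
$Cs^{\omega_0-1}(q^{-s}+(-1)^{\omega_0}q^s)$, which is not zero. So $E(s^2)=0$,
and every such point $s^2$ belongs to the support. By (\ref{mass}) its mass is
\be\la{m2}\mu(\{s^2\})=C\,\frac{\Theta'(s^2)}{E'(s^2)}\,
\frac{s^{2-\omega_0}}{q^{-s}+(-1)^{\omega_0}q^s}.\ee

The functions $\Theta$ and $E$ have order less than $1$. By (\ref{Th}) they
have the same simple zeros, except possibly at $x=0$. This leaves three cases.
\begin{enumerate}
\item If $\alpha=\frac12$, then $\Theta/E$ is constant. So (\ref{m2}) gives
(\ref{SC}) with $j=2-\omega_0\in\{0,1,2\}$.
\item If $\alpha=0$ and $E(0)\ne0$, then $\Theta/E=Cx$, and $\omega_0>0$ by
(\ref{crit}). We obtain (\ref{SC}) with $j=4-\omega_0\in\{2,3\}$.
\item If $\alpha=0$ and $E(0)=0$, then $\Theta/E=C/x$, and $\omega_0=0$ by
(\ref{crit}). So $\mu(\{s^2\})=2C_1/(q^{-s}+q^s)$ for $s\ne0$, with a constant
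$C_1$. At $x=0$ we have $\psi_0=\Theta(0)/\eta(0)$, and (\ref{mass}) gives
$\mu(\{0\})=C_1/2$. This is (\ref{SC}) with $j=0$.
\end{enumerate}
This proves theorem 2.

\section{Some remarks}

The decay condition (\ref{tail}) was only used in lemma 1, to show that
$b_n=O(n^d)$. It may be replaced by this bound. In theorem 1 the exponent
cannot be lowered to $\rho=\frac12$. Indeed, the measures (\ref{SC}) with
$\alpha=0$ are rational and supported in $\N$, and for small $q$ they integrate
$\exp\sqrt x$.

In \cite{BK} the operator is assumed to depend linearly on the added mass. By
the corollary no operator of finite order exists even for a single nonzero
value of this mass, and the same holds for any finite number of masses.

We have not treated finite systems, $q$-lattices or lattices of degree
$d\ge3$. For the last of these there are further examples, such as the
measures on fourth powers which C. Berg and G. Valent \cite{BV} found in an
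indeterminate moment problem. Our proof of proposition 2 does not extend to
$d\ge3$, because it uses that the other roots of $t^d=s^d$ are real when $s$ is
real.

\end{document}
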